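\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{wide,label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\nE}[1]{\|#1\|_{\cE}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short construction of multi-solitons]{A short construction of multi-solitons for the energy-critical wave equation in dimension 5}
\author{Claude}
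\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the focusing energy-critical wave equation in five space dimensions has solutions which converge in the energy space, as $t\to+\infty$, to a prescribed sum of $K\ge2$ traveling ground states with distinct speeds. This was proved by Yuan under a smallness condition on the speeds, and by Martel and Merle in general. The present proof covers all speeds, uses the plain sum of solitons as approximate solution, and takes place entirely in the energy space. It rests on a bounded multiplier obtained by gluing the dilation multiplier to the Morawetz multiplier.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}
We study the focusing energy-critical wave equation
\begin{equation}\label{wave}
\partial_t^2u-\Delta u-|u|^{\frac43}u=0,\qquad (t,x)\in\R\times\R^5 .
\end{equation}
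A solution on an interval $I$ is a function $u\in L^{7/3}_{\rm loc}(I;L^{14/3})$ which satisfies \eqref{wave} and is such that $\vec u=(u,\partial_tu)$ is continuous with values in the energy space $\cE=\dot H^1\times L^2$. The ground state
\[
W(x)=\Big(1+\frac{|x|^2}{15}\Big)^{-\frac32},\qquad \Delta W+W^{\frac73}=0,
\]
is a stationary solution. For $\bl\in\R^5$ with $|\bl|<1$, let $\Gamma_\bl$ be the linear map which multiplies $\bl$ by $(1-|\bl|^2)^{-1/2}$ and is the identity on $\bl^\perp$, and let $W_\bl=W\circ\Gamma_\bl$. By Lorentz invariance, $W_\bl(x-\bl t)$ solves \eqref{wave}. The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Existence of multi-solitons]\label{th:1}
Let $K\ge2$. For $k\in\{1,\dots,K\}$, let $\lambda_k^\infty>0$, $\by_k^\infty\in\R^5$, $\epsilon_k\in\{\pm1\}$ and $\bl_k\in\R^5$ with $|\bl_k|<1$. Suppose that the speeds $\bl_k$ are pairwise distinct, and set
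\[
W_k^\infty(t,x)=\frac{\epsilon_k}{(\lambda_k^\infty)^{3/2}}\,W_{\bl_k}\Big(\frac{x-\bl_kt-\by_k^\infty}{\lambda_k^\infty}\Big).
\]
Then there exist $T_0,C>0$ and a solution $u$ of \eqref{wave} on $[T_0,+\infty)$ such that, for all $t\geq T_0$,
\begin{equation}\label{eq:th}
\Big\|u(t)-\sum_{k=1}^KW_k^\infty(t)\Big\|_{\dot H^1}
+\Big\|\partial_tu(t)+\sum_{k=1}^K\bl_k\cdot\nabla W_k^\infty(t)\Big\|_{L^2}\le\frac Ct .
\end{equation}
\end{theorem}

The construction of multi-solitons by backward uniform estimates and compactness goes back to Merle~\cite{Me}, Martel~\cite{Ma} and Martel and Merle~\cite{MMnls}; the last two works use localized conservation laws as in~\cite{MMT}. C\^ote, Martel and Merle~\cite{CMM} added a topological argument to deal with unstable solitons. C\^ote and Mu\~noz~\cite{CMu} treated the Klein--Gordon equation, for which they identified the exponential modes of a boosted soliton. We follow this general scheme.

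For \eqref{wave}, the solitons interact at the order $t^{-3}$, so the constants in the energy estimate matter. Martel and Merle~\cite{MM1} proved Theorem~\ref{th:1} for collinear speeds and treated general speeds when $K=2$. In~\cite{MM2}, they built a refined approximate solution, with an error close to $t^{-4}$. With its help, Yuan~\cite[Theorem~1.1]{Yu} obtained $K$-solitons under the condition $\sum_{i=1}^5\max_k\ell_{k,i}^2<\frac9{25}$. For the problem in dimension~3, see Kadar~\cite{Ka}.

The closest work to ours is that of Martel and Merle~\cite{MM3}, who removed all restrictions on the speeds. Their energy functional is built on the dilation field, flattened near each soliton by slowly varying weights, and this idea is also used here. Their functional controls a norm with a weight that grows at spatial infinity, and is not defined on $\cE$ (see the comments in the introduction of~\cite{MM4}). Their proof uses the refined approximate solution of~\cite{MM2}, although they remark that it could be avoided if one only wants existence.

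What is new here is a \emph{bounded} multiplier for which the energy estimate reduces to a pointwise computation of a few lines (Lemma~\ref{le:mor}). As a result, we need no refined approximate solution, no weighted norms, no $\dot H^2\times\dot H^1$ bounds and no discussion of cases. Apart from textbook results, we only quote the local Cauchy theory and two classical spectral properties of $W$, all stated in Section~\ref{s:2}. We do not recover the finer expansion of $u$ obtained in~\cite{MM2,Yu,MM3}, which is needed to study collisions.

\subsection{Outline of the proof}
We solve \eqref{wave} backwards from a large time $S$ and write $\vec u$ as a sum of modulated solitons plus a remainder $\vec\ep$. Suppose that a functional $\cH\sim\nE{\vec\ep}^2$ satisfies
\[
\frac{d\cH}{dt}\ge-\frac\kappa t\,\cH-Ct^{-3}\nE{\vec\ep}.
\]
If $\kappa<4$, then backward integration gives $\nE{\vec\ep}\lesssim t^{-2}$. The modulation parameters then converge at the rate $t^{-1}$, which gives \eqref{eq:th}.

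Such a functional comes from a multiplier $\partial_t+\chi\cdot\nabla+q$. It must satisfy $\sup|\chi|<1$ and coincide with $\partial_t+\bl_k\cdot\nabla$ near the $k$-th soliton. We fix $\bar\ell$ with $\max_k|\bl_k|<\bar\ell<1$ and start from
\[
\partial_t+\frac{x\cdot\nabla+2}{\max(t,|x|/\bar\ell)} .
\]
For $|x|<\bar\ell t$, this is the dilation multiplier~\cite{Mo1} divided by $t$, and it gives $\kappa=1$. For $|x|>\bar\ell t$, it is $\partial_t$ plus $\bar\ell$ times the radial multiplier of Morawetz~\cite{Mo2}, and it gives $\kappa=2$. Its vector field is $\partial_t+\bl_k\cdot\nabla$ on the line $x=\bl_kt$. A logarithmic cut-off therefore makes the multiplier equal to $\partial_t+\bl_k\cdot\nabla$ near that line at an arbitrarily small cost, and we end up with $\kappa=3$ for all speeds.

The multiplier is studied in Section~\ref{s:3} and the modulation in Section~\ref{s:4}. The proof is completed in Section~\ref{s:5}.

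\section{Notation and preliminaries}\label{s:2}

\subsection{Notation}
Integrals are over $\R^5$, and $\nE{\vec g}^2=\int|\nabla g_1|^2+g_2^2$ for $\vec g=(g_1,g_2)$. The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on the parameters in Theorem~\ref{th:1}. In particular, they do not depend on the quantities $\delta$, $C_0$, $T_0$, $S$ introduced below. We use freely the Hardy and Sobolev inequalities
\[
\big\||x-x_0|^{-1}g\big\|_{L^2}+\|g\|_{L^{10/3}}\lesssim\|\nabla g\|_{L^2},\qquad x_0\in\R^5 .
\]
Let $f(u)=|u|^{4/3}u$ and $F(u)=\frac3{10}|u|^{10/3}$. For real $u,v$,
\begin{equation}\label{taylor}
|f'(u+v)-f'(u)|\lesssim|u|^{\frac13}|v|+|v|^{\frac43}.
\end{equation}
Set
\[
\bx_k=x-\bl_kt,\qquad w_k=(1+|\bx_k|^2)^{-\frac12},\qquad
\vec\bW^\infty=\sum_k\big(W_k^\infty,-\bl_k\cdot\nabla W_k^\infty\big).
\]
For $j\ne k$ we have $\min(w_j,w_k)\lesssim t^{-1}$. Hence, for $0<\alpha\le\beta$,
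\begin{equation}\label{inter}
w_j^\alpha w_k^\beta\le\min(w_j,w_k)^\alpha\max(w_j,w_k)^\beta\lesssim t^{-\alpha}(w_j^\beta+w_k^\beta).
\end{equation}

For $a=(\lambda,\by)\in(0,\infty)\times\R^5$, let
\[
Q_k(a)(x)=\epsilon_k\lambda^{-\frac32}W_{\bl_k}\Big(\frac{x-\by}\lambda\Big),\qquad a_k^\infty=(\lambda_k^\infty,\by_k^\infty).
\]
For $a$ near $a_k^\infty$, we have $|\partial_a^\alpha\partial_x^\beta Q_k|\lesssim(1+|x|)^{-3-|\beta|}$. With $\Delta_\bl=\Delta-(\bl\cdot\nabla)^2$,
\begin{equation}\label{eqQ}
\Delta_{\bl_k}Q_k+f(Q_k)=0,\qquad \Delta_{\bl_k}\partial_aQ_k+f'(Q_k)\partial_aQ_k=0 .
\end{equation}
The six components of $\partial_aQ_k(a_k^\infty)$ are linearly independent. We can therefore fix a function $Z_k\in C_c^\infty(\R^5;\R^6)$ such that
\begin{equation}\label{defZ}
\Phi_k(a)=\int Q_k(a)Z_k\quad\text{satisfies}\quad D\Phi_k(a_k^\infty)=\mathrm{Id}.
\end{equation}

\subsection{The Cauchy problem}
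Let $\cS(I)=L^{7/3}(I;L^{14/3})$, so that $\|f(u)\|_{L^1(I;L^2)}=\|u\|_{\cS(I)}^{7/3}$. For $t_0\in I$, we have the Strichartz estimate~\cite{GV}
\[
\sup_I\nE{\vec v}+\|v\|_{\cS(I)}\lesssim\nE{\vec v(t_0)}+\|(\partial_t^2-\Delta)v\|_{L^1(I;L^2)} .
\]
It yields the usual local theory by contraction (see, for example,~\cite{KM}). If the free evolution of the data is small enough in $\cS(I)$, then \eqref{wave} has a solution on $I$ with $\|u\|_{\cS(I)}\le1$. Solutions are unique, and depend continuously on the data on compact intervals of existence.

\begin{lemma}\label{le:cauchy}
There exist $\kappa_0,\tau>0$ such that, for any $t_0$, any data with $\nE{\vec u(t_0)-\vec\bW^\infty(t_0)}\le\kappa_0$ generate a solution on $I=[t_0-\tau,t_0+\tau]$ with $\|u\|_{\cS(I)}\le1$.
\end{lemma}

\begin{proof}
The free evolution of $\vec\bW^\infty(t_0)$ is a sum of translates of $K$ fixed free waves. It is thus small in $\cS(I)$ for small $\tau$, uniformly in $t_0$. The free evolution of the difference is $O(\kappa_0)$ in $\cS(I)$.
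\end{proof}

\subsection{Energy linearization around a traveling soliton}
We use two classical properties of $L=-\Delta-f'(W)$.
\begin{itemize}
\item[(S1)] If $g\in\dot H^1\setminus\{0\}$ is orthogonal in $\dot H^1$ to the seven functions $W$, $\frac32W+x\cdot\nabla W$, $\partial_1W,\dots,\partial_5W$, then $\int|\nabla g|^2-f'(W)g^2>0$. See~\cite[Appendix~D]{Rey} and~\cite{BE}.
\item[(S2)] $L$ has a negative eigenvalue $-\omega^2$, $\omega>0$, with a smooth radial eigenfunction $Y$ whose derivatives of all orders are $O(e^{-\omega'|x|})$ for every $\omega'<\omega$. (Note that $W\in H^1$ and $\int WLW<0$; see also~\cite{MM1}.)
\end{itemize}

Let $V_k=f'(Q_k(a_k^\infty))$. In the variable $\bx_k$, the linearization of \eqref{wave} at $W_k^\infty$ is $\partial_t\vec g=\cA_k\vec g$, where
\[
\cA_k\vec g=\big(g_2+\bl_k\cdot\nabla g_1,\ \Delta g_1+V_kg_1+\bl_k\cdot\nabla g_2\big).
\]
Define
\begin{align*}
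\sigma(\vec g,\vec h)&=\int g_1h_2-g_2h_1,\\
B_k(\vec g,\vec h)&=\int\nabla g_1\cdot\nabla h_1-V_kg_1h_1+g_2h_2+g_2\,\bl_k\cdot\nabla h_1+h_2\,\bl_k\cdot\nabla g_1 .
\end{align*}
For $\vec g$ in the Schwartz class and $\vec h\in\cE$, integration by parts gives
\begin{equation}\label{ham}
B_k(\vec g,\vec h)=\sigma(\cA_k\vec g,\vec h)=-\sigma(\vec g,\cA_k\vec h).
\end{equation}
Let $\cK_k$ be the six-dimensional space of pairs $(g,-\bl_k\cdot\nabla g)$, with $g$ in the span of the components of $\partial_aQ_k(a_k^\infty)$. By \eqref{eqQ}, $\cA_k$ vanishes on $\cK_k$ and $B_k$ vanishes on $\cK_k\times\cE$.

Next, with $\gamma_k=(1-|\bl_k|^2)^{-1/2}$ and $\nu_k=\omega/(\gamma_k\lambda_k^\infty)$, set
\[
\Psi_k^\pm(x)=e^{\pm\omega\gamma_k\bl_k\cdot x/\lambda_k^\infty}\,Y\Big(\Gamma_{\bl_k}\frac{x-\by_k^\infty}{\lambda_k^\infty}\Big),\qquad
\vec\Psi_k^\pm=\big(\Psi_k^\pm,\ \mp\nu_k\Psi_k^\pm-\bl_k\cdot\nabla\Psi_k^\pm\big).
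\]
These are Schwartz functions, by (S2) and $\gamma_k|\bl_k\cdot x|\le|\bl_k||\Gamma_{\bl_k}x|$. The function $e^{\mp\nu_kt}\Psi_k^\pm(\bx_k)$ is obtained from the solution $e^{\mp\omega t}Y$ of $\partial_t^2g+Lg=0$ by scaling, translation and Lorentz transformation. Hence $\cA_k\vec\Psi_k^\pm=\mp\nu_k\vec\Psi_k^\pm$, and \eqref{ham} gives
\begin{equation}\label{modes}
B_k(\vec\Psi_k^\pm,\cdot)=\mp\nu_k\,\sigma(\vec\Psi_k^\pm,\cdot),\qquad
B_k(\vec\Psi_k^\pm,\vec\Psi_k^\pm)=0,\qquad
\sigma(\vec\Psi_k^\pm,\cdot)=0\ \text{ on }\cK_k .
\end{equation}
The following lemma is a variant of the coercivity results of~\cite{CMu,MM1}.

\begin{lemma}[Coercivity]\label{le:coer}
There exists $\mu>0$ such that, for all $k$ and all $\vec g\in\cE$,
\[
B_k(\vec g,\vec g)\ge\mu\nE{\vec g}^2-\frac1\mu\bigg(\Big|\int g_1Z_k\Big|^2+\sigma(\vec\Psi_k^+,\vec g)^2+\sigma(\vec\Psi_k^-,\vec g)^2\bigg).
\]
\end{lemma}

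\begin{proof}
We drop the index $k$.

\textbf{Step 1.} Suppose that $B(\vec g,\vec g)\le0$ and that $\int g_1Z$ and $\sigma(\vec\Psi^\pm,\vec g)$ vanish. We show that $\vec g=0$. For any $\vec h\in\cE$,
\[
B(\vec h,\vec h)=\int(h_2+\bl\cdot\nabla h_1)^2+\int|\nabla h_1|^2-(\bl\cdot\nabla h_1)^2-Vh_1^2 .
\]
By (S1) and an affine change of variable, $B$ is positive definite on a subspace of codimension $7$. So a subspace on which $B\le0$ has dimension at most $7$. By \eqref{modes}, $B\le0$ on each of the two spaces $\R\vec g+\R\vec\Psi^\pm+\cK$. The sum $\R\vec\Psi^++\R\vec\Psi^-+\cK$ is direct, since its terms correspond to distinct eigenvalues of $\cA$. Thus $\vec g$ belongs to both of the seven-dimensional spaces $\R\vec\Psi^\pm+\cK$, and hence to $\cK$. Now \eqref{defZ} gives $\vec g=0$.

\textbf{Step 2.} If the lemma fails, there is a sequence $\vec g_n\rightharpoonup\vec g$ with $\nE{\vec g_n}=1$ and $\limsup B(\vec g_n,\vec g_n)\le0$, along which the above linear forms tend to $0$. The map $\vec h\mapsto\int Vh_1^2$ is weakly sequentially continuous on $\cE$, and
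\[
B(\vec h,\vec h)+\int Vh_1^2\ge(1-|\bl|)\nE{\vec h}^2 .
\]
Hence $B(\vec g,\vec g)\le0$ by lower semicontinuity, and $\vec g=0$ by Step~1. The last inequality then gives $\liminf B(\vec g_n,\vec g_n)\ge1-|\bl|$, a contradiction.
\end{proof}

\section{A multiplier for the $K$-soliton problem}\label{s:3}

\subsection{Dilation and Morawetz multipliers}
Let $\chi(t,x)\in\R^5$ and $q(t,x)\in\R$ be locally Lipschitz for $t>0$. Assume that, locally uniformly in $t$, the functions $\chi$ and $\nabla_{t,x}\chi$ are bounded, and $q$ and $\nabla_{t,x}q$ are $O((1+|x|)^{-1})$. For $\vec\ep=(\ep,\eta)\in\cE$, set
\begin{align*}
e(\chi,q)&=\tfrac12(\eta^2+|\nabla\ep|^2)+\eta(\chi\cdot\nabla\ep+q\ep),\\
D(\chi,q)&=(q-\tfrac12\dv\chi)(\eta^2-|\nabla\ep|^2)-\sum_{i,j}\partial_i\chi_j\,\partial_i\ep\,\partial_j\ep
+\eta(\partial_t\chi\cdot\nabla\ep+\ep\,\partial_tq)-\ep\nabla q\cdot\nabla\ep .
\end{align*}
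By Hardy's inequality, $\int e$ and $\int D$ are bounded quadratic forms on $\cE$. Suppose that $\vec\ep\in C(I;\cE)$ solves $\partial_t\ep=\eta+h_1$, $\partial_t\eta=\Delta\ep+h_2$, with $\vec h\in L^1(I;\cE)$. Then $\int e$ is absolutely continuous and
\begin{equation}\label{mult}
\frac d{dt}\int e=\int D+\int\nabla\ep\cdot\nabla h_1+\eta(\chi\cdot\nabla h_1+qh_1)+h_2(\eta+\chi\cdot\nabla\ep+q\ep).
\end{equation}
This follows by integration by parts when the data and $\vec h$ are smooth and compactly supported, and by density in general.

Recall that $\max_k|\bl_k|<\bar\ell<1$. Let $r=|x|$ and
\[
m=\max(t,r/\bar\ell),\qquad \chi_0=\frac xm,\qquad q_0=\frac2m .
\]
As is classical for both multipliers, we complete the square by setting
\[
\widetilde\nabla\ep=\nabla\ep+\frac{2x}{r^2}\ep,\qquad
\tilde e=\tfrac12\big(\eta^2+|\widetilde\nabla\ep|^2\big)+\eta\,\chi_0\cdot\widetilde\nabla\ep+\frac{\ep^2}{r^2}.
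\]
Since $|\chi_0|\le\bar\ell<1$, we have
\begin{equation}\label{epos}
\tilde e\gtrsim\eta^2+|\nabla\ep|^2 .
\end{equation}

\begin{lemma}\label{le:mor}
Almost everywhere,
\[
e(\chi_0,q_0)=\tilde e-\dv\Big(\frac{x\ep^2}{r^2}\Big),\qquad
D(\chi_0,q_0)\ge-\frac2t\,\tilde e+\dv\Big(\frac{x\ep^2}{mr^2}\Big).
\]
\end{lemma}

\begin{proof}
In dimension 5,
\[
\dv\Big(\frac{x\ep^2}{r^2}\Big)=\frac{2\ep\,\partial_r\ep}r+\frac{3\ep^2}{r^2},\qquad
\dv\Big(\frac{x\ep^2}{r^3}\Big)=\frac{2\ep\,\partial_r\ep}{r^2}+\frac{2\ep^2}{r^3}.
\]
The first identity of the lemma follows, because $\chi_0\cdot\widetilde\nabla\ep=\chi_0\cdot\nabla\ep+q_0\ep$.

For $r<\bar\ell t$, we have $m=t$ and
\[
D(\chi_0,q_0)=-\frac{\eta^2-|\nabla\ep|^2}{2t}-\frac{|\nabla\ep|^2}t-\frac\eta t(\chi_0\cdot\nabla\ep+q_0\ep)
=-\frac{e(\chi_0,q_0)}t=-\frac{\tilde e}t+\dv\Big(\frac{x\ep^2}{mr^2}\Big).
\]
For $r>\bar\ell t$, we have $m=r/\bar\ell$ and $q_0=\frac12\dv\chi_0$. Denoting by $\nabla'$ the angular part of the gradient,
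\[
D(\chi_0,q_0)=-\frac{\bar\ell}r|\nabla'\ep|^2+\frac{2\bar\ell}{r^2}\ep\,\partial_r\ep
=-\frac1m\Big(|\nabla'\ep|^2+\frac{2\ep^2}{r^2}\Big)+\dv\Big(\frac{x\ep^2}{mr^2}\Big).
\]
Since $\chi_0$ is radial and $|\chi_0|\le1$, we have $|\nabla'\ep|^2+2\ep^2/r^2\le2\tilde e$. We conclude using $m\ge t$.
\end{proof}

\subsection{Localization near the solitons}
Let $\delta\in(0,1)$ be so small that the regions $|\bx_k|\le\delta t$ are pairwise disjoint and contained in $|x|<\bar\ell t$. Set $\rho=\delta e^{-1/\delta}$ and
\[
\theta_k=\min\Big(1,\max\Big(0,\ \delta\log\frac{\delta t}{|\bx_k|}\Big)\Big),\qquad \Theta=1-\sum_k\theta_k^2\in[0,1] .
\]
Then $\theta_k=1$ for $|\bx_k|\le\rho t$, $\theta_k=0$ for $|\bx_k|\ge\delta t$, and
\begin{equation}\label{dtheta}
|\nabla_{t,x}\theta_k|\lesssim\frac\delta{|\bx_k|}.
\end{equation}
From now on,
\[
(\chi,q)=\Theta\,(\chi_0,q_0)+\sum_k\theta_k^2\,(\bl_k,0),\qquad \cN=\int\Theta\,\tilde e .
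\]
In the region $|\bx_k|\le\delta t$, this reads
\begin{equation}\label{local}
(\chi,q)=(\bl_k,0)+\Theta\Big(\frac{\bx_k}t,\frac2t\Big),\qquad\text{while}\qquad
(\chi_0,q_0)=(\bl_k,0)+\Big(\frac{\bx_k}t,\frac2t\Big).
\end{equation}
In particular,
\begin{equation}\label{chiq}
|\chi|\le\bar\ell,\qquad |\nabla\chi|+|q|\lesssim\frac1t,\qquad |q|\lesssim\frac1{|x|},\qquad
(\chi,q)=(\bl_k,0)\ \text{ for }|\bx_k|\le\rho t .
\end{equation}

\begin{lemma}\label{le:loc}
For all $\vec\ep\in\cE$ and $t>0$,
\begin{align}
\int e(\chi,q)&=\cN+\sum_k\int\theta_k^2\,e(\bl_k,0)+O\big(\delta\nE{\vec\ep}^2\big),\label{loce}\\
\int D(\chi,q)&\ge-\frac2t\,\cN-\frac{C\delta}t\nE{\vec\ep}^2 .\label{locD}
\end{align}
\end{lemma}

\begin{proof}
Since $e$ is affine in $(\chi,q)$, we have $e(\chi,q)=\Theta\,e(\chi_0,q_0)+\sum_k\theta_k^2\,e(\bl_k,0)$. Next, $D$ is linear in $(\chi,q)$ and $D(\bl_k,0)=0$. By \eqref{local}, the difference $D(\chi,q)-\Theta D(\chi_0,q_0)$ consists only of the terms in which a derivative falls on $\Theta$. By \eqref{dtheta},
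\[
|D(\chi,q)-\Theta D(\chi_0,q_0)|\lesssim\frac\delta t\sum_k\Big(\eta^2+|\nabla\ep|^2+\frac{\ep^2}{|\bx_k|^2}\Big),
\]
and the integral of the right-hand side is $O(\delta t^{-1}\nE{\vec\ep}^2)$. Now multiply the two relations of Lemma~\ref{le:mor} by $\Theta$ and integrate the divergences by parts. This is justified by density and Hardy's inequality, and there is no interface term because $m$ is continuous. The resulting terms are bounded by
\[
\int|\nabla\Theta|\frac{\ep^2}{|x|}\lesssim\delta\sum_k\int\frac{\ep^2}{|\bx_k||x|}\lesssim\delta\|\nabla\ep\|_{L^2}^2
\]
in the first case, and by $t^{-1}$ times this quantity in the second.
\end{proof}

\section{Decomposition around the sum of solitons}\label{s:4}

Let $u$ be a solution of \eqref{wave} on an interval $I\subset[T_0,+\infty)$ on which
\begin{equation}\label{tube}
\nE{\vec u(t)-\vec\bW^\infty(t)}<\kappa_0 .
\end{equation}
Then $\int u\,Z_k(\bx_k)\,dx=\Phi_k(a_k^\infty)+O(\kappa_0+t^{-3})$, and by \eqref{defZ}, $\Phi_k$ is a diffeomorphism near $a_k^\infty$. Decreasing $\kappa_0$ and taking $T_0$ large, we may thus define $C^1$ functions $a=(a_k)_k$ by
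\begin{equation}\label{defa}
a_k(t)=\Phi_k^{-1}\Big(\int u(t,x)Z_k(\bx_k)\,dx\Big).
\end{equation}
We set
\begin{gather*}
W_k=Q_k(a_k(t))(\bx_k),\qquad M_k=\dot a_k\cdot\partial_aQ_k(a_k(t))(\bx_k),\qquad \vec M_k=(M_k,-\bl_k\cdot\nabla M_k),\\
\bW=\sum_kW_k,\qquad \vec\ep=(\ep,\eta)=\vec u-\sum_k(W_k,-\bl_k\cdot\nabla W_k),\qquad
z_k^\pm=\sigma\big(\vec\Psi_k^\pm(\bx_k),\vec\ep\,\big),
\end{gather*}
and
\[
R=f(\bW)-\sum_kf(W_k),\qquad N=f(\bW+\ep)-f(\bW),\qquad N_2=N-f'(\bW)\ep .
\]

\begin{lemma}[Properties of the decomposition]\label{le:dec}
The following hold on $I$.
\begin{enumerate}
\item \emph{Size and approximate orthogonality.}
\begin{equation}\label{ortho}
|a-a^\infty|\lesssim\Big\|u-\sum_kW_k^\infty\Big\|_{\dot H^1}+t^{-3},\qquad \Big|\int\ep\,Z_k(\bx_k)\Big|\lesssim t^{-3}.
\end{equation}
\item \emph{Equation of $\vec\ep$.}
\begin{equation}\label{eqe}
\partial_t\vec\ep=(\eta,\ \Delta\ep+N+R)-\sum_k\vec M_k,\qquad
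\|R\|_{L^2}\lesssim t^{-3},\qquad \|N_2\|_{L^{10/7}}\lesssim\nE{\vec\ep}^2 .
\end{equation}
\item \emph{Parameters.}
\begin{equation}\label{adot}
|\dot a|\lesssim\nE{\vec\ep}+t^{-4}.
\end{equation}
\item \emph{Exponential directions.}
\begin{equation}\label{zdot}
|\dot z_k^\pm\mp\nu_kz_k^\pm|\lesssim t^{-3}+|a-a^\infty|\,\nE{\vec\ep}+\nE{\vec\ep}^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} The first bound in \eqref{ortho} follows from \eqref{defa}. In particular, $|a-a^\infty|+\nE{\vec\ep}\lesssim1$. The second one follows from $\int(u-W_k)Z_k(\bx_k)=0$, since $W_j=O(t^{-3})$ on the support of $Z_k(\bx_k)$ for $j\ne k$.

\textbf{Step 2.} The equation in \eqref{eqe} follows from $\partial_tW_k=-\bl_k\cdot\nabla W_k+M_k$ and \eqref{eqQ}. Expanding $f$ around the largest of the $W_j$ at each point and using \eqref{inter}, we get
\[
|R|\lesssim\sum_{j\ne k}w_j^4w_k^3\lesssim t^{-3}\sum_kw_k^4 .
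\]
By \eqref{taylor}, $|N_2|\lesssim|\bW|^{1/3}\ep^2+|\ep|^{7/3}$. The two bounds in \eqref{eqe} follow.

\textbf{Step 3.} Differentiating \eqref{defa}, we obtain
\[
D\Phi_k(a_k)\dot a_k=\int(\partial_tu+\bl_k\cdot\nabla u)Z_k(\bx_k)
=\int\Big(\eta+\bl_k\cdot\nabla\ep+\sum_{j\ne k}(\bl_k-\bl_j)\cdot\nabla W_j\Big)Z_k(\bx_k),
\]
which gives \eqref{adot}.

\textbf{Step 4.} In the variable $\bx_k$, the equation in \eqref{eqe} reads
\[
\partial_t\vec\ep=\cA_k\vec\ep-\sum_j\vec M_j+\big(0,\ R+N_2+(f'(\bW)-f'(W_k^\infty))\ep\big).
\]
We apply $\sigma(\vec\Psi_k^\pm,\cdot)$. By \eqref{ham} and \eqref{modes}, the first term gives $\pm\nu_kz_k^\pm$. Since $\sigma(\vec\Psi_k^\pm,\cdot)$ vanishes on $\cK_k$, the term $\vec M_k$ gives $O(|\dot a||a-a^\infty|)$. For $j\neq k$, $\vec M_j$ gives $O(|\dot a|t^{-3})$. The terms $R$ and $N_2$ are estimated by \eqref{eqe}. Finally,
\[
|f'(\bW)-f'(W_k^\infty)|\lesssim|a-a^\infty|+\sum_{j\ne k}w_j^3,
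\]
so the last term gives $O((|a-a^\infty|+t^{-3})\nE{\vec\ep})$. Together with \eqref{adot}, this proves \eqref{zdot}.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{s:5}

The theorem is a consequence of the following uniform estimate.

\begin{proposition}\label{pr:unif}
There exist $T_0,C_1>0$ such that, for every $S>T_0$, there is a solution $u$ of \eqref{wave} on $[T_0,S]$ satisfying
\[
\nE{\vec u(t)-\vec\bW^\infty(t)}\le\frac{C_1}t\le\kappa_0\qquad\text{for all }t\in[T_0,S].
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{th:1}, assuming Proposition~\ref{pr:unif}}
Let $u_n$ be the solutions corresponding to a sequence $S_n\to+\infty$. On each compact interval $J\subset[T_0,+\infty)$, the sequence $\vec u_n$ is bounded in $L^\infty(J;\cE)$, and $u_n$ is bounded in $\cS(J)$ by Lemma~\ref{le:cauchy}. Along a subsequence, $u_n$ converges to some $u$, weakly-$*$ in these spaces. By Rellich's theorem in $\R^{1+5}$, the convergence is strong in $L^{7/3}_{\rm loc}$. Thus $u$ satisfies \eqref{wave} in the sense of distributions, with $\vec u\in L^\infty(J;\cE)$ and $f(u)\in L^1(J;L^2)$. By the linear theory, $\vec u\in C([T_0,+\infty);\cE)$, so $u$ is a solution. The estimate \eqref{eq:th} follows by weak lower semicontinuity. \qed

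\subsection{Bootstrap setting}
We now prove Proposition~\ref{pr:unif}. We will choose first $\delta$ small, then $C_0\ge1$ large, and finally $T_0$ large. We write $o(1)$ for a quantity which tends to $0$ as $t\to+\infty$ for fixed $\delta$ and $C_0$, uniformly in $S$ and in the final data.

For $S>T_0$ and small $\xi\in\R^K$, consider the solution with final data
\[
\vec u(S)=\vec\bW^\infty(S)+\Big(0,\ \sum_k\xi_k\Psi_k^-(x-\bl_kS)\Big).
\]
By \eqref{defa} and \eqref{ortho}, $a(S)$ does not depend on $\xi$, and $|a(S)-a^\infty|\lesssim S^{-3}$. Hence $z^-=(z_k^-)_k$ satisfies $z^-(S)=A_S\xi+b_S$. Here $|b_S|\lesssim S^{-3}$, and the matrix $A_S$ tends to $\operatorname{diag}(\|\Psi_k^-\|_{L^2}^2)$ as $S\to+\infty$. For each $\zeta$ in the closed ball $\mathcal B\subset\R^K$ of center $0$ and radius $S^{-5/2}$, we can therefore choose $\xi$, as an affine function of $\zeta$, so that
\begin{equation}\label{final}
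z^-(S)=\zeta,\qquad \nE{\vec\ep(S)}+|z^+(S)|+|a(S)-a^\infty|\lesssim S^{-\frac52}.
\end{equation}

Let $T^*=T^*(\zeta)$ be the infimum of the times $T\in[T_0,S]$ such that $u$ exists on $[T,S]$ and satisfies there \eqref{tube} and
\begin{equation}\label{BS}
\nE{\vec\ep(t)}\le C_0t^{-2},\qquad |z^-(t)|\le t^{-\frac52}.
\end{equation}
On any such interval, \eqref{adot} and \eqref{final} give
\begin{equation}\label{BSa}
|\dot a|\lesssim C_0t^{-2},\qquad |a-a^\infty|+\nE{\vec u-\vec\bW^\infty}\lesssim C_0t^{-1}.
\end{equation}
For $T_0$ large, \eqref{tube} thus holds with $\kappa_0/2$ in place of $\kappa_0$. By Lemma~\ref{le:cauchy}, $u$ exists and satisfies \eqref{tube} on a neighborhood of $[T^*,S]$, and \eqref{BS}, \eqref{BSa} hold on $[T^*,S]$. Moreover, by \eqref{zdot},
\begin{equation}\label{BSz}
|\dot z_k^\pm\mp\nu_kz_k^\pm|\lesssim C_0^2t^{-3}=o(t^{-\frac52}).
\end{equation}
Integrating the equation of $z_k^+$ backwards from $S$, we find, for $T_0$ large,
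\begin{equation}\label{zplus}
|z_k^+(t)|\le|z_k^+(S)|+\int_t^Se^{-\nu_k(s-t)}s^{-\frac52}\,ds\lesssim t^{-\frac52}.
\end{equation}

\subsection{Energy functional}
With $(\chi,q)$ as in Section~\ref{s:3}, define
\[
\cH=\int e(\chi,q)-\int G,\qquad G=F(\bW+\ep)-F(\bW)-f(\bW)\ep .
\]
By \eqref{chiq} and the Hardy and Sobolev inequalities, $|\cH|\lesssim\nE{\vec\ep}^2$.

\begin{lemma}\label{le:H}
Let $\delta$ be small enough, independently of $C_0$. Then, for $T_0$ large, the following hold on $[T^*,S]$.
\begin{enumerate}
\item \emph{Coercivity.}
\begin{equation}\label{coer}
\nE{\vec\ep}^2\lesssim\cH+Ct^{-5},\qquad \cN\le\cH+Ct^{-5}+C\delta\nE{\vec\ep}^2 .
\end{equation}
\item \emph{Time variation.} The function $\cH$ is absolutely continuous and
\begin{equation}\label{time}
-\frac d{dt}\big(t^3\cH\big)\le C\,C_0\,t^{-2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of \eqref{coer}.}
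By \eqref{taylor} and \eqref{inter},
\[
\Big|f'(\bW)-\sum_kf'(W_k)\Big|\lesssim\sum_{j\ne k}w_jw_k^3\lesssim t^{-1}\sum_kw_k^3 .
\]
Since $|a-a^\infty|=o(1)$ and $\theta_k=1$ for $|\bx_k|\le\rho t$, it follows that
\[
\Big\|f'(\bW)-\sum_k\theta_k^2V_k(\bx_k)\Big\|_{L^{5/2}}=o(1).
\]
Therefore, by \eqref{taylor} again,
\[
\int G=\frac12\int f'(\bW)\ep^2+O\big(\nE{\vec\ep}^3\big)=\frac12\sum_k\int V_k(\bx_k)(\theta_k\ep)^2+o(1)\nE{\vec\ep}^2 .
\]
Let $\vec g_k=\theta_k\vec\ep$, seen as a function of $\bx_k$. By \eqref{dtheta}, $\|\ep\nabla\theta_k\|_{L^2}\lesssim\delta\nE{\vec\ep}$. Hence \eqref{loce} gives
\[
\cH=\cN+\frac12\sum_kB_k(\vec g_k,\vec g_k)+\big(O(\delta)+o(1)\big)\nE{\vec\ep}^2 .
\]
For large $t$, $\theta_k=1$ on the support of $Z_k(\bx_k)$, so that $\int g_{k,1}Z_k=O(t^{-3})$ by \eqref{ortho}. Also, $\sigma(\vec\Psi_k^\pm,\vec g_k)=z_k^\pm+o(1)\nE{\vec\ep}$. By Lemma~\ref{le:coer}, \eqref{BS} and \eqref{zplus}, for $T_0$ large,
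\[
\cH+Ct^{-5}\ge\cN+\frac\mu2\sum_k\int\theta_k^2(\eta^2+|\nabla\ep|^2)-C\delta\nE{\vec\ep}^2 .
\]
This gives the second bound in \eqref{coer}. For $\delta$ small it also gives the first one, by \eqref{epos} and $\Theta+\sum_k\theta_k^2=1$.

\smallbreak
\textbf{Proof of \eqref{time}.}
Since $u\in\cS([T^*,S])$, we have $N\in L^1_tL^2_x$. We may thus apply \eqref{mult} with $\vec h=(0,N+R)-\sum_k\vec M_k$. By \eqref{eqQ},
\[
\int\nabla\ep\cdot\nabla M_k-(\bl_k\cdot\nabla\ep)(\bl_k\cdot\nabla M_k)=\int f'(W_k)\ep M_k .
\]
With the notation $P_k=(\chi-\bl_k)\cdot\nabla+q$, we obtain
\begin{align*}
\frac d{dt}\int e={}&\int D+\int(N+R)(\eta+\chi\cdot\nabla\ep+q\ep)\\
&-\sum_k\int\Big(f'(W_k)\ep M_k+\eta\,P_kM_k-(\bl_k\cdot\nabla M_k)P_k\ep\Big).
\end{align*}
Next, $\nabla_{t,x}G=N\nabla_{t,x}\ep+N_2\nabla_{t,x}\bW$, and both terms are integrable on $[T^*,S]\times\R^5$. We use $\partial_t\ep=\eta-\sum_kM_k$ and $\partial_t\bW=\sum_k(M_k-\bl_k\cdot\nabla W_k)$ to get
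\begin{align*}
\frac d{dt}\int G&=\int(\partial_t+\chi\cdot\nabla)G+\int G\dv\chi\\
&=\int N(\eta+\chi\cdot\nabla\ep)+\sum_k\int\Big(N_2(\chi-\bl_k)\cdot\nabla W_k-f'(\bW)\ep M_k\Big)+\int G\dv\chi .
\end{align*}
Subtracting, we find $\frac d{dt}\cH=\int D+I_1+\dots+I_5$, where
\begin{gather*}
I_1=\int R(\eta+\chi\cdot\nabla\ep+q\ep),\qquad I_2=\int\big(q\ep N-G\dv\chi\big),\\
I_3=-\sum_k\int N_2(\chi-\bl_k)\cdot\nabla W_k,\qquad I_4=\sum_k\int\big(f'(\bW)-f'(W_k)\big)\ep M_k,\\
I_5=\sum_k\int\big((\bl_k\cdot\nabla M_k)P_k\ep-\eta\,P_kM_k\big).
\end{gather*}
We estimate these terms using \eqref{chiq}, \eqref{eqe}, \eqref{BS}, \eqref{BSa} and the bounds $|M_k|\lesssim|\dot a|w_k^3$, $|\nabla M_k|\lesssim|\dot a|w_k^4$.

\emph{Estimate on $I_1$.} We have $|I_1|\lesssim t^{-3}\nE{\vec\ep}\lesssim C_0t^{-5}$.

\emph{Estimate on $I_2$.} The functions $q$ and $\dv\chi$ are $O(t^{-1})$ and vanish outside the set $\Omega=\bigcap_k\{|\bx_k|\ge\rho t\}$. Since $|\ep N|+|G|\lesssim|\bW|^{4/3}\ep^2+|\ep|^{10/3}$,
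\[
|I_2|\lesssim t^{-1}\Big(\|\bW\|_{L^{10/3}(\Omega)}^{4/3}+\nE{\vec\ep}^{4/3}\Big)\nE{\vec\ep}^2=o(t^{-5}).
\]

\emph{Estimate on $I_3$.} Since $\chi=\bl_k$ for $|\bx_k|\le\rho t$,
\[
|I_3|\lesssim\nE{\vec\ep}^2\sum_k\|w_k^4\|_{L^{10/3}(|\bx_k|\ge\rho t)}\lesssim(\rho t)^{-\frac52}\nE{\vec\ep}^2=o(t^{-5}).
\]

\emph{Estimate on $I_4$.} By \eqref{taylor} and \eqref{inter}, $|f'(\bW)-f'(W_k)|\,w_k^3\lesssim t^{-3}\sum_jw_j^4$. As $w_j^4$ is bounded in $L^{10/7}$, we get $|I_4|\lesssim t^{-3}|\dot a|\nE{\vec\ep}=o(t^{-5})$.

\emph{Estimate on $I_5$.} The coefficients of $P_k$ vanish for $|\bx_k|\le\rho t$, and $\|P_k\ep\|_{L^2}\lesssim\nE{\vec\ep}$. Hence
\[
|I_5|\lesssim|\dot a|\,\nE{\vec\ep}\sum_k\big\|w_k^4+t^{-1}w_k^3\big\|_{L^2(|\bx_k|\ge\rho t)}\lesssim(\rho t)^{-\frac32}|\dot a|\,\nE{\vec\ep}=o(t^{-5}).
\]

Combining these estimates with \eqref{locD} and \eqref{coer}, we obtain, for $T_0$ large,
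\[
-\frac{d\cH}{dt}\le\frac2t\,\cN+\frac{C\delta}t\nE{\vec\ep}^2+CC_0t^{-5}
\le\frac{2+C'\delta}t\big(\cH+Ct^{-5}\big)+CC_0t^{-5},
\]
where $C'$ does not depend on $\delta$ or $C_0$. Since $\cH+Ct^{-5}\ge0$, \eqref{time} follows when $C'\delta\le1$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{pr:unif}}
Fix $\delta$ as in Lemma~\ref{le:H}.

\textbf{Step 1.} Improving the energy bound. By \eqref{final}, $|\cH(S)|\lesssim S^{-5}$. Integrating \eqref{time} on $[t,S]$ and using \eqref{coer}, we get $\nE{\vec\ep(t)}^2\le CC_0t^{-4}$. We fix $C_0\ge4C$, so that
\begin{equation}\label{improved}
\nE{\vec\ep(t)}\le\tfrac12C_0t^{-2}\qquad\text{on }[T^*,S].
\end{equation}

\textbf{Step 2.} Choice of $\zeta$. We use the topological argument of~\cite{CMM}. Suppose that $T^*(\zeta)>T_0$ for every $\zeta\in\mathcal B$, and let $p(t)=t^5|z^-(t)|^2$. By \eqref{BSz}, at any time $t\in[T^*,S]$ where $p(t)=1$,
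\[
\dot p(t)\le-2\min_k\nu_k+o(1)<0,
\]
provided $T_0$ is large. By \eqref{improved}, the first bound in \eqref{BS} holds strictly on a neighborhood of $[T^*,S]$, as does \eqref{tube}. It follows that $p(T^*)=1$, that $p<1$ on $(T^*,S]$, and that $p>1$ immediately to the left of $T^*$. By continuous dependence on the data, $T^*$ is then a continuous function of $\zeta$. Moreover, $T^*=S$ for $\zeta\in\partial\mathcal B$. The map
\[
\zeta\longmapsto(T^*/S)^{\frac52}\,z^-(T^*)
\]
is thus a continuous retraction of $\mathcal B$ onto $\partial\mathcal B$, which contradicts Brouwer's theorem.

Hence $T^*(\zeta)=T_0$ for some $\zeta\in\mathcal B$. For this $\zeta$, \eqref{BSa} is the required estimate. None of the conditions imposed on $\delta$, $C_0$, $T_0$ depends on $S$, so Proposition~\ref{pr:unif} and Theorem~\ref{th:1} are proved. \qed

\begin{thebibliography}{99}

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

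\bibitem{CMM} R.~C\^ote, Y.~Martel and F.~Merle, \emph{Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. \textbf{27} (2011), 273--302.

\bibitem{CMu} R.~C\^ote and C.~Mu\~noz, \emph{Multi-solitons for nonlinear Klein--Gordon equations}, Forum Math. Sigma \textbf{2} (2014), e15.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. \textbf{133} (1995), 50--68.

\bibitem{Ka} I.~Kadar, \emph{Construction of multi-soliton solutions for the energy critical wave equation in dimension 3}, arXiv:2409.05267.

\bibitem{KM} C.~E.~Kenig and F.~Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation}, Acta Math. \textbf{201} (2008), 147--212.

\bibitem{Ma} Y.~Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations}, Amer. J. Math. \textbf{127} (2005), 1103--1140.

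\bibitem{MMnls} Y.~Martel and F.~Merle, \emph{Multi solitary waves for nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 849--864.

\bibitem{MM1} Y.~Martel and F.~Merle, \emph{Construction of multi-solitons for the energy-critical wave equation in dimension 5}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1113--1160.

\bibitem{MM2} Y.~Martel and F.~Merle, \emph{Inelasticity of soliton collisions for the 5D energy critical wave equation}, Invent. Math. \textbf{214} (2018), 1267--1363.

\bibitem{MM3} Y.~Martel and F.~Merle, \emph{Existence of multi-solitons with any parameters for the 5D energy critical wave equation}, arXiv:2510.19609.

\bibitem{MM4} Y.~Martel and F.~Merle, \emph{Classification of multi-solitons in one sense of time for the 5D energy-critical wave equation}, arXiv:2609.09967.

\bibitem{MMT} Y.~Martel, F.~Merle and T.-P.~Tsai, \emph{Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations}, Comm. Math. Phys. \textbf{231} (2002), 347--373.

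\bibitem{Me} F.~Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129} (1990), 223--240.

\bibitem{Mo1} C.~S.~Morawetz, \emph{The decay of solutions of the exterior initial-boundary value problem for the wave equation}, Comm. Pure Appl. Math. \textbf{14} (1961), 561--568.

\bibitem{Mo2} C.~S.~Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

\bibitem{Rey} O.~Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990), 1--52.

\bibitem{Yu} X.~Yuan, \emph{On multi-solitons for the energy-critical wave equation in dimension 5}, Nonlinearity \textbf{32} (2019), 5017--5048; arXiv:1809.05414.

\end{thebibliography}

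\end{document}
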